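\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\itm}[1]{\par\noindent{\bf (#1)}\ }
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\oo}{\overline}
\newcommand{\tw}[1]{\langle #1 \rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

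\begin{document}

\title{Source algebras for exotic fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that an exotic fusion system can have a source algebra. Let $p$ be odd and let $\cF$ be a saturated fusion system on a $p$-group $D$ whose essential subgroups all have order $p^2$. We construct a symmetric primitive interior $D$-algebra, separable relative to $D$, with a basis of units that is an $\cF$-characteristic biset. Its simple modules are counted by the weights of $\cF$, and it has a trivial module whose Ext-algebra is the cohomology of $\cF$. The construction applies to infinitely many exotic fusion systems at every odd prime. It applies, in particular, to the three Ruiz--Viruel systems, which belong to no block of a finite group.

\smallskip
\noindent {\it 2020 Mathematics Subject Classification:} 20C20, 20D20.

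\smallskip
\noindent {\it Keywords:} source algebra, exotic fusion system, characteristic biset, simple-minded system
\end{abstract}

\section{Introduction}

Much of the arithmetic of block theory makes sense in the absence of a block. Weights can be counted for any saturated fusion system. The counts made for exotic fusion systems in \cite{KLLS19, KLLS25, LS} look like the invariants of an algebra, even where no block of a finite group has the given fusion system. The theorems below supply the missing algebra for infinitely many exotic fusion systems at each odd prime.

Throughout, $k$ is an algebraically closed field of odd prime characteristic $p$, and $\cO$ is either $k$ or a complete discrete valuation ring with residue field $k$. We let $\cF$ be a saturated fusion system on a finite $p$-group $D$. We follow Linckelmann \cite{Lin18} for interior algebras and Brauer quotients, and Aschbacher--Kessar--Oliver \cite{AKO} for fusion systems.

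For an isomorphism $\phi : Q \to Q'$ between subgroups of $D$, put $\Delta(\phi) = \{ (\phi(y), y) : y \in Q \}$. A finite $(D,D)$-biset $\Omega$, free on each side, is {\bf $\cF$-characteristic} when the following hold: $\Delta(\phi)$ has a fixed point if and only if $\phi$ is in $\cF$; in that case $\Delta(\phi)$, $\Delta(\mathrm{id}_Q)$, $\Delta(\mathrm{id}_{Q'})$ have equally many fixed points; and $|\Omega|/|D|$ is prime to $p$. We define an {\bf abstract source algebra} for $\cF$ to be an interior $D$-algebra $A$, free of finite rank over $\cO$, such that:

\smallskip
\itm{A1} $A$ has a $D {\times} D$-stable basis which consists of units and is $\cF$-characteristic.
\itm{A2} $A$ is a symmetric algebra.
\itm{A3} Multiplication $A \otimes_{\cO D} A \to A$ is a split surjection of $A$-bimodules.
\itm{A4} The fixed subalgebra $A^D$ is local.

\smallskip
The source algebra of a block satisfies (A2), (A3), (A4), and it has a stable basis which determines the fusion system; see \cite[Sections 6.4, 8.7]{Lin18}. Condition (A1) is the {\it uniformity} studied by Barker and Gelvin \cite{BG}. In \cite[Section 6]{BG}, they raise the question of whether exotic fusion systems are realized by uniform algebras. If only a stable basis of units is demanded, then a group algebra will do, because Park \cite{Park} has shown that $\cF$ is induced by conjugation in some finite group containing $D$. But that group algebra satisfies (A3) only when $D$ is a Sylow subgroup.

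So the difficulty lies in (A3), which says that $D$ is a defect group of $A$. It makes every $A$-module relatively $D$-projective and, in characteristic zero, it makes $A$ an order in a semisimple algebra. The following result of \cite{RV, KS} shows that blocks cannot always meet the demand.

\begin{thm}\label{1.1}
{\rm (Ruiz--Viruel, Kessar--Stancu.)} The extraspecial group of order $7^3$ and exponent $7$ carries three exotic fusion systems. None of them is the fusion system of a block of a finite group.
\end{thm}

Our main results are the next two theorems, whose proofs are completed in Section \ref{7}.

\begin{thm}\label{1.2}
Suppose that every $\cF$-essential subgroup of $D$ has order $p^2$. Then $\cF$ has an abstract source algebra $A$ over $\cO$.
\end{thm}

Write $w(\cF)$ for the number of {\bf weights} of $\cF$. This is the sum, over the $\cF$-classes of $\cF$-centric subgroups $Q$, of the number of projective simple $k\Out_\cF(Q)$-modules. Write $H^*(\cF, k)$ for the ring of $\cF$-stable elements in $H^*(D, k)$. The algebra $A$ behaves like a principal block that satisfies Alperin's Weight Conjecture.

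\begin{thm}\label{1.3}
In Theorem \ref{1.2}, we can choose $A$ so that $A_k = k \otimes_\cO A$ has the following properties.
\itm{1} Up to isomorphism, there are exactly $w(\cF)$ simple $A_k$-modules.
\itm{2} There is a $1$-dimensional $A_k$-module $k$ such that restriction to $D$ is an isomorphism $\Ext^*_{A_k}(k, k) \to H^*(\cF, k)$.
\itm{3} For $1 < Q \leq D$, the Brauer quotient $A_k(Q)$ is the group algebra of a finite group.
\end{thm}

Essential subgroups of order $p^2$ are the {\it abelian pearls} of Grazian \cite{Gra}. Known classifications yield the following.

\begin{cor}\label{1.4}
Abstract source algebras exist for:
\itm{1} all saturated fusion systems on groups of order at most $p^3$, among them the three systems in Theorem \ref{1.1};
\itm{2} infinitely many exotic fusion systems at each odd prime;
\itm{3} all reduced fusion systems on groups of maximal class that have order greater than $p^{p+1}$ and no abelian subgroup of index $p$.
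\end{cor}

As far as we know, no algebra satisfying (A1) and (A3) was previously known for any exotic fusion system. The nearest construction is that of Kessar--Malle--Semeraro \cite{KMS}, whose Yokonuma algebras model the principal block of a spets when $p$ does not divide the order of the Weyl group, and a part of that block otherwise. Our construction does not use the classification of finite simple groups, though the quoted results behind the corollary do. We make no claim of uniqueness, and we leave the general case open.

\begin{ques}\label{1.5}
Does every saturated fusion system have an interior algebra satisfying {\rm (A1), (A2), (A3)}?
\end{ques}

The plan is to find the simple modules first and the algebra afterwards. In Section \ref{2}, an infinite group $G$ with fusion system $\cF$ provides a stable category. Simple $k\Out_\cF(D)$-modules usually do not extend to $G$. We repair them by replacing their constituents, on each essential subgroup, with Heller translates of degrees $2pj$, where $0 \leq j \leq p-2$. These translates account for all but two of the $p+1$ characters of a non-split torus of $\SL_2(p)$, and a periodic module fills the gap. Section \ref{3} contains the calculations behind that numerical coincidence. Sections \ref{4} and \ref{5} show that the resulting objects are orthogonal and generate, so that they form a simple-minded system in the sense of Koenig--Liu \cite{KL}. In Section \ref{6} we extract the algebra. The idea of recovering an algebra from the stable images of its simple modules is that of Rickard--Rouquier \cite{RR}.

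\section{An amalgam and its stable category}\label{2}

From now on, $\cF$ is as in Theorem \ref{1.2}. Choose a complement $E$ to the inner automorphisms in $\Aut_\cF(D)$, and put $H = D \rtimes E$. If there is no essential subgroup, then $\cF = \cF_D(H)$ and $\cO H$ has all the required properties. We exclude that case. Let $V_1, \dots, V_r$ represent the $H$-classes of essential subgroups. Put
$$Z = Z(D), \qquad \Gamma_i = \Aut_\cF(V_i), \qquad N_i = V_i \rtimes \Gamma_i, \qquad B_i = N_H(V_i).$$
We drop the index $i$ when only one value is under discussion.

\begin{lem}\label{2.1}
The group $V$ is elementary abelian, $Z$ is a subgroup of order $p$ in $V$, and $\SL(V) \leq \Gamma$. The identity map on $V$ extends to an isomorphism from $B$ to the normalizer of $Z$ in $N$.
\end{lem}

\begin{proof}
Since $\Gamma$ has a strongly $p$-embedded subgroup, $V$ is not cyclic and $\Gamma$ contains two Sylow $p$-subgroups of $\GL(V)$. They generate $\SL(V)$. Since $C_D(V) = V < D$, we have $1 < Z < V$. The stabilizer of $Z$ in $\Gamma$ is the normalizer of $\Aut_D(V)$. Its elements extend to $N_D(V)$ by saturation. No essential subgroup is as large as $N_D(V)$, so they extend to $D$ by Alperin's Fusion Theorem. Hence that stabilizer is $\Aut_H(V)$. Thompson's $A {\times} B$ Lemma gives $C_H(V) = V$. Finally, $B$ splits over $V$ because $B/V$ contains the scalar $-1$.
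\end{proof}

Following Robinson \cite{Rob}, let $G$ be the group obtained by amalgamating each $N_i$ with $H$ along $B_i$. It acts on a locally finite tree whose vertices are the cosets of $H$ and of the $N_i$ and whose edges are the cosets of the $B_i$. Every finite subgroup of $G$ fixes a vertex.

\begin{lem}\label{2.2}
The group $G$ has the following properties.
\itm{1} A non-trivial finite $p$-subgroup fixes only finitely many vertices.
\itm{2} We have $N_G(Z) = N_G(D) = H$ and $N_G(V_i) = N_i$. Any $G$-conjugate of $V_i$ contained in $H$ is an $H$-conjugate of $V_i$.
\itm{3} The fusion system induced by $G$ on $D$ is $\cF$.
\itm{4} For $1 < Q \leq D$, the group $N_G(Q)$ is finite. It has a normal Sylow $p$-subgroup unless $Q$ is conjugate to some $V_i$.
\end{lem}

\begin{proof}
For vertices $h = gH$ and $v = gN_i$, put $Z_h = {}^g Z$ and $V_v = {}^g V_i$. The group $V_v$ fixes all the neighbours of $v$, and a $p$-element fixing two neighbours of $v$ lies in $V_v$. Distinct neighbours $v, v'$ of $h$ satisfy $V_v \cap V_{v'} = Z_h$. Distinct neighbours $h, h'$ of $v$ satisfy $Z_h \neq Z_{h'}$.

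Consequently, a non-trivial $p$-subgroup fixing a geodesic $h, v, h', v', h''$ is equal to $Z_{h'}$. It cannot fix a geodesic through four cosets of $H$, and (1) follows. It also follows that $Z_h$ determines $h$, and that the only cosets of $H$ fixed by $V_v$ are the neighbours of $v$. That gives (2).

If $Q$ and ${}^g Q$ lie in $D$, then $Q$ fixes the geodesic from $H$ to $g^{-1}H$. Along it, conjugation by $g$ factorizes into restrictions of elements of $\Aut_\cF(D)$ and of the $\Gamma_i$. So (3) follows from Alperin's Fusion Theorem. By (1), $N_G(Q)$ is finite, so it fixes a vertex. A subgroup of $N_i$ without a normal Sylow $p$-subgroup induces at least $\SL(V_i)$ on $V_i$, so its only possible non-trivial normal $p$-subgroup is $V_i$. That gives (4).
\end{proof}

Modules for $kG$ may be infinite-dimensional. Let $\cT$ be the {\bf stable category} of $kG$, the quotient of the bounded derived category by the bounded complexes of projectives. As $G$ is virtually free, the following facts are standard; see Brown \cite[Chapter X]{Bro} and Mazza--Symonds \cite{MS}. Every object of $\cT$ is isomorphic to a module. A module is zero in $\cT$ if and only if it is projective on all finite subgroups or, equivalently here, on $D$. Morphisms are given by Farrell--Tate cohomology,
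$$\cT(X, Y[n]) = \hH^n(G, \Hom_k(X, Y)).$$
The map $\Ext^n_{kG}(X, Y) \to \cT(X, Y[n])$ is surjective for $n = 1$ and bijective for $n \geq 2$. Restriction to the stable category of a finite subgroup has induction as left adjoint and coinduction as right adjoint.

For finite groups, we write $\sHom$ for stable maps. The shift $[-1]$ is the Heller operator, and the {\bf fibre} of a map is its cone shifted by $[-1]$. We identify linear characters with $1$-dimensional modules. An object of $\cT$ is called {\bf finite} when its restriction to $D$, and hence to every finite subgroup, is stably isomorphic to a finite-dimensional module.

Let $K, K'$ be finite subgroups of $G$. By Lemma \ref{2.2}(1), only finitely many double cosets $K'gK$ are such that $p$ divides $|K' \cap {}^g K|$. By Mackey decomposition, $\Ind_K^G M \to \Coind_K^G M$ is therefore an isomorphism in $\cT$, and this object is finite when $M$ is finite-dimensional. For a $kG$-module $M$, define
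$$\Psi^n(M) = \bigoplus_i \hH^n(V_i, M)^{B_i} / \hH^n(V_i, M)^{N_i}.$$

\begin{lem}\label{2.3}
The functor $\Psi^*$ is cohomological, and restriction gives exact sequences
$$0 \to \hH^n(G, M) \to \hH^n(H, M) \to \Psi^n(M) \to 0.$$
For finite objects $X$ and $Y$, the spaces $\cT(X, Y)$ and $\cT(Y, X[-1])$ have the same finite dimension.
\end{lem}

\begin{proof}
We have $k[N/B] = k \oplus \St$, where the Steinberg module $\St$ is simple and projective over $k\Gamma$. By projectivity,
$$\frac{\hH^n(B, M)}{\hH^n(N, M)} = \sHom_N(\St, M[n]) = \Hom_\Gamma(\St, \hH^n(V, M)) = \frac{\hH^n(V, M)^B}{\hH^n(V, M)^N}.$$
The chain complex of the tree yields an exact sequence
$$0 \to \bigoplus_i \Ind_{N_i}^G \St_i \to k[G/H] \to k \to 0.$$
On $D$, the composite $k \to \Coind_H^G k \cong k[G/H] \to k$ is multiplication by the number of points of $G/H$ in non-free $D$-orbits. That number is $1$ modulo $p$, since $D$ has just one fixed point. So the sequence splits in $\cT$, and we can apply $\cT(-, M[n])$. The last assertion now follows from Tate duality for $H$, $B_i$, $N_i$ by counting dimensions.
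\end{proof}

Let $V \leq K \leq N$. A {\bf $V$-equivalence} between $kK$-modules $X$ and $Y$ is an invertible $K$-invariant element of $\sHom_V(X, Y)$. Tensor products, duals and the $kK$-modules $\hH^n(V, -)$ respect $V$-equivalence. If $X$ is relatively $V$-projective then, as one checks on induced modules,
$$\sHom_K(X, Y) = \sHom_V(X, Y)^K. \eqno(*)$$
In particular, a $V$-equivalence between relatively $V$-projective modules comes from a stable isomorphism. The next lemma is an explicit case of the descent studied by Balmer \cite{Bal}.

\begin{lem}\label{2.4}
Let $X$ be a $kB$-module and $Y$ a $kN$-module, both finite-dimensional, and let $\phi : X \to Y$ be a $V$-equivalence of $kB$-modules. Then $X$ is stably the restriction of a finite-dimensional $kN$-module $X^+$ for which $\phi$ is $N$-invariant. If $\phi$ is restricted from a stable $B$-map, then it is restricted from a stable $N$-map $X^+ \to Y$.
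\end{lem}

\begin{proof}
From $\phi$ we obtain a $V$-equivalence of $kN$-modules
$$\Ind_B^N X \to k[N/B] \otimes Y = Y \oplus (\St \otimes Y).$$
By $(*)$, its inverse gives a stable $N$-map $\sigma : \St \otimes Y \to \Ind_B^N X$. Let $X^+$ be the cone of $\sigma$. Projection to $Y$ induces a $V$-equivalence $X^+ \to Y$ of $kN$-modules whose composite with $X \to X^+$ is $\phi$.

Over $B$, we have $\Ind_B^N X = X \oplus X'$, where $X'$ is relatively $V$-projective. The component $\St \otimes Y \to X'$ of $\sigma$ is invertible on $V$, because $\St$ is a complement in $k[N/B]$ to the line spanned by the coset $B$. So it is stably invertible on $B$, and hence so is $X \to X^+$. If $\phi$ is restricted from a $B$-map, then the projection $\Ind_B^N X \to Y$ is restricted from an $N$-map. That map kills $\sigma$ by $(*)$, so it factors through $X^+$.
\end{proof}

\section{Calculations on an essential subgroup}\label{3}

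In this section we fix $i$, and all modules are finite-dimensional. We use the basic theory of support varieties as in Benson \cite[Chapter 5]{Ben}. The letter $\epsilon$ denotes a linear character of $N$, that is, of the cyclic group $\Gamma/\SL(V)$. We let $d$ be the order of that group.

Take a basis $\alpha, \beta$ of $H^1(V, \mathbb{F}_p)$ with $\ker \alpha = Z$, and let $a, b$ be the Bocksteins. Then $H^*(V, k)$ is the tensor product of $k[a, b]$ with the exterior algebra on $\alpha, \beta$. Put
$$\nu = b^p - a^{p-1}b, \qquad \delta = a\nu, \qquad c = \nu^{p-1} + a^{p(p-1)}.$$
By theorems of Dickson and M\`ui \cite{Mui}, $H^*(V, k)^{\SL(V)}$ is free over $k[\delta, c]$ with basis
$$1, \qquad \alpha\beta, \qquad \alpha b - \beta a, \qquad \alpha b^p - \beta a^p.$$
The degrees of $\delta$ and $c$ are $2p+2$ and $2p(p-1)$. So every non-zero invariant of degree less than $2p(p-1)$ has degree congruent to $0$, $2$, $3$ or $-1$ modulo $2p+2$.

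A {\bf linear form} is a non-zero element $\ell$ of $ka + kb$. It is {\bf irrational} when no multiple of it is defined over $\mathbb{F}_p$. A module is {\bf supported at $\ell$} when $\ell$ vanishes on its support variety over $V$. If $C$ lies between $V$ and $N$, stabilizes $k\ell$ and has Sylow subgroup $V$, then $\ell^j$ is a stable $C$-map $(k\ell)^{\otimes j}[-2j] \to k$. We write $k/\ell^j$ for its cone, which is supported at $\ell$.

\begin{lem}\label{3.1}
Let $K$ be $B$ or $N$. Suppose that the stabilizer $C$ of $k\ell$ in $K$ has Sylow subgroup $V$ and index $n$. Let $\pi$ be the product of the $g\ell$ as $gC$ runs over $K/C$, and let $\omega$ be the character of $K$ on $k\pi$. For a linear character $\chi$ of $K$ and $j \geq 0$, let $X$ be the fibre of the canonical map $\chi \to \Ind_C^K(\chi \otimes k/\ell^j)$. Then there is a $V$-equivalence $\chi\omega^j[-2nj] \to X$ whose composite with $X \to \chi$ is $\pi^j$.
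\end{lem}

\begin{proof}
Over $V$, the canonical map is $k \to \bigoplus_g k/(g\ell)^j$. The summands have disjoint projective supports, so this is isomorphic to the map $k \to k/\pi^j$. Hence there is a stable $V$-isomorphism $k[-2nj] \to X$ with composite $\pi^j$. It is unique, because the stable endomorphisms of $k$ are scalars and $\pi^j \neq 0$. Uniqueness gives the required invariance.
\end{proof}

We shall use two cases. In the first, $K = B$ and $\ell = b$. The stabilizer $C_b$ has index $p$, and $\pi$ is a multiple of $\nu$. Write $\lambda$ for the character of $B$ on $k\nu$. It has order $p-1$ and is faithful on a split torus of $\SL(V)$. So every linear character of $B$ has the form $\epsilon\lambda^{-j}$, with $\epsilon$ unique and $j$ unique modulo $p-1$. The modules $k/b^j$ are $Z$-free.

In the second case, $K = N$ and $\ell$ is an irrational form $\eta$ defined over $\mathbb{F}_{p^2}$. The $p(p-1)$ lines spanned by such forms make up one $\SL(V)$-orbit, $\pi$ is a multiple of $c$, and $\omega$ is trivial. The stabilizer is $C_\eta = V \rtimes T$, with $T$ cyclic of order $(p+1)d$. Any irrational line outside this orbit has stabilizer $\{ \pm 1 \}$ in $\SL(V)$.

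As usual, $M_1^Z$ denotes the image of the trace map from the trivial group to $Z$, and $M(Z) = M^Z / M_1^Z$. The functor $M \mapsto M_1^Z$ sends projective modules to projective modules for the quotient by $Z$. For a $kN$-module $M$ and $n \geq 0$, inflation gives a map $\iota : \hH^n(V/Z, M_1^Z) \to \hH^n(V, M)$, and hence
$$\theta_V^n : \hH^n(V/Z, M_1^Z)^B \to \hH^n(V, M)^B / \hH^n(V, M)^N.$$
These maps depend on $M$ only up to $V$-equivalence.

\begin{lem}\label{3.2}
Let $M = \epsilon[2pm]$, where $m$ is an integer.
\itm{1} The identity is a $B/V$-trace in $\sHom_{V/Z}(M_1^Z, M_1^Z)$.
\itm{2} If $|m| \leq p-2$, then $\theta_V^0$ is injective.
\itm{3} If $3-p \leq m \leq p-1$, then $\theta_V^1$ is surjective and $\theta_V^2$ is injective.
\end{lem}

\begin{proof}
For $m \leq 0$, Lemma \ref{3.1} shows that, up to $V$-equivalence of $kB$-modules, there is an exact sequence $0 \to F \to M \to \chi \to 0$. Here $F$ is $Z$-free and relatively $V$-projective, and the surjection represents $\nu^{-m}$. For $m \geq 0$ there is a dual sequence $0 \to \chi \to M \to F \to 0$. In both cases $M_1^Z \cong F^Z$, which is relatively $V/Z$-projective. That proves (1).

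For the rest, by taking isotypic components, we may assume that $\Gamma = \SL(V)$. Let $0 \leq n \leq 2$, and put
$$Y = \hH^n(V/Z, M_1^Z) \cong \hH^n(V, F), \qquad W = \hH^n(V, M) = \hH^{n+2pm}(V, k).$$
By (1), $Y$ is projective over $k[B/V]$. If $m = 0$, the assertions hold because $Y = 0$ and $H^1(V, k)^B = 0$.

Suppose that $1 \leq m \leq p-1$. The composite $Y \to W \to \hH^n(V, F)$ is bijective, so $\iota$ is injective and
$$W = \nu^m H^n(V, k) \oplus \iota Y.$$
On $H^*(V, k)/(a)$, an element of order $p$ in $B/V$ has Jordan blocks of size at most $2 < p$. The elements of $\iota Y^B$ are traces, so they are divisible by $a$. Now consult the list of invariants. For $n = 0$ and $m \leq p-2$, we have $W^N = 0$. For $n = 2$, the space $W^N$ is spanned by $a\nu$ if $m = 1$, by $\alpha\beta c$ if $m = p-1$, and is zero otherwise. The first element lies in $\nu H^2(V, k)$ and the second is not divisible by $a$, so neither lies in $\iota Y^B$. For $n = 1$, the space $(\nu^m H^1(V, k))^B$ is spanned by $\alpha\nu$ if $m = 1$, and is zero otherwise. When $m = 1$, the element $\alpha b^p - \beta a^p$ of $W^N$ is not divisible by $a$. So $W^B = \iota Y^B + W^N$ for $n = 1$. This settles the case of positive $m$.

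Suppose that $m = -s < 0$. There is an exact sequence
$$\hH^{n-1}(V, k) \to Y \stackrel{\iota}{\to} W \stackrel{\nu^s}{\to} \hH^n(V, k).$$
The last map is zero because, $V$ having rank $2$, its negative Tate cohomology is an ideal; see Benson--Carlson \cite{BC}. The kernel of $\iota$ has dimension at most $2 < p$. It therefore lies in the radical of $Y$, viewed as a free module for the subgroup of order $p$ in $B/V$. So $\iota$ induces an isomorphism of coinvariants $Y_B \to W_B$. Via the trace isomorphism $Y_B \to Y^B$, this identifies $\theta_V^n$ with the trace map $W_B \to W^B/W^N$.

Since $k[N/B] = k \oplus \St$ with $\St$ simple and projective, that trace map is surjective and its kernel has dimension $\dim W_N$. By Tate duality, $W_N$ is dual to $H^{2ps-n-1}(V, k)^N$. Modulo $2p+2$, the degree here is $-2s-n-1$. It is not congruent to $3$ or $-1$ when $n = 0$ and $1 \leq s \leq p-2$, nor when $n = 2$ and $1 \leq s \leq p-3$. In those cases $W_N = 0$, as required.
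\end{proof}

We turn to $C_\eta$. Identify the character group of $T_0 = T \cap \SL(V)$ with $\mathbb{Z}/(p+1)$ so that the character on $k\eta$ is $-1$. We call these characters {\bf grades}, and we write $M_n$ for the part of a module $M$ of grade $n$. We have
$$kV = k[x, y]/(x^p, y^p),$$
where $x, y$ are $T$-eigenvectors of grades $1, -1$. For each of the $d$ characters $\psi$ of $T$ of grade $-1$, define a $kC_\eta$-module
$$J_\psi = \psi \otimes kV/(x^{p-1}).$$
For any $kC_\eta$-module $M$, the space $\sHom_{C_\eta}(J_\psi, M)$ is the $\psi$-component of $\ker(x^{p-1})/xM$.

\begin{lem}\label{3.3}
The modules $J_\psi$ are supported at $\eta$. In the stable category of $kC_\eta$:
\itm{1} The space $\sHom(J_\psi, J_{\psi'})$ is $k$ if $\psi = \psi'$ and zero otherwise, and $\sHom(J_\psi, J_{\psi'}[1]) = 0$.
\itm{2} If $-n$ is congruent modulo $p+1$ to one of $0, \dots, p-2$, then there are no non-zero maps in either direction between $J_\psi$ and $\epsilon[-2n]$.
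\itm{3} For each $\epsilon$, there is a triangle $J_\psi[1] \to (\epsilon \otimes k/\eta)[-1] \to J_{\psi'} \to J_\psi[2]$ for some $\psi$ and $\psi'$.
\end{lem}

\begin{proof}
Let $\tw{n}$ indicate a twist by a suitable character of $T$ of grade $n$. Put $U = kV/(x)$. Then $U[-2] \cong U\tw{p} = U\tw{-1}$, and the modules $U\tw{-2}$ are precisely the $J_\psi[1]$. Multiplication by $y$ gives an exact sequence
$$0 \to k \to U\tw{-2} \to U\tw{-1} \to k\tw{-1} \to 0.$$
Its class in $H^2(V, k)$ is non-zero and has grade $-1$, so it is a multiple of $\eta$. The sequence splits over $k[x]$. So $\eta$ vanishes at the point of the rank variety given by $x$, which is the support of $J_\psi$. By the octahedral axiom, there is a triangle
$$U\tw{-1}[-2] \to (k/\eta)[-1] \to U\tw{-2}[-1] \to U\tw{-1}[-1].$$
That proves (3). For (1), observe that $(J_{\psi'}/xJ_{\psi'})_{-1} = \psi'$, whereas $U\tw{-2}$ has grades $-2, -3, \dots, -p-1$.

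As a graded $k[x]/(x^p)$-module, $\epsilon[-2n]$ is stably $k\tw{-n}$. So a non-zero map from $J_\psi$ requires $-n \equiv -1$. The dual of $J_\psi$ has the form $kV/(x^{p-1})\tw{2}$, so a non-zero map to $J_\psi$ requires $n \equiv 2$. That proves (2).
\end{proof}

\begin{lem}\label{3.4}
Let $\ell$ be irrational, let $C$ be the stabilizer of $k\ell$ in $N$, and let $M$ be a $kC$-module supported at $\ell$. Suppose that $\sHom_C(\epsilon[-2pj], M) = 0$ for all $\epsilon$ and all $0 \leq j \leq p-2$. Suppose also that either $k\ell$ is not conjugate to $k\eta$, or else $\ell = \eta$ and $\sHom_C(J_\psi, M) = 0$ for all $\psi$. Then $M$ is projective.
\end{lem}

\begin{proof}
We may assume that $M$ has no projective summand, and we must show that $M^V = 0$. Put $C_0 = C \cap (V \rtimes \SL(V))$. Summing over $\epsilon$ gives $\hH^{2pj}(V, M)^{C_0} = 0$ for $0 \leq j \leq p-2$. Take a $C_0$-eigenform $\xi$ not proportional to $\ell$. It acts invertibly on $\hH^*(V, M)$, so $\hH^{2pj}(V, M) = \xi^{pj} M^V$. In the first case $C_0/V = \{ \pm 1 \}$, and the values $j = 0, 1$ give $M^V = 0$.

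In the second case, $\xi^{pj}$ has grade $-j$. So $M^V$ is concentrated in grades $-1$ and $-2$. Recall that $x^{p-1}y^{p-1}M = 0$. If $w \in M_{-1}$ and $x^{p-1}w \neq 0$, then $x^{p-1}y^s w$ is a non-zero element of $M^V$ for some $0 \leq s \leq p-2$. Its grade $-3-s$ is neither $-1$ nor $-2$. So $x^{p-1}M_{-1} = 0$, and similarly $y^{p-1}M_{-2} = 0$. The hypothesis on the $J_\psi$ now gives $M_{-1} = xM_{-2}$. The hypothesis on the support makes $M$ free over $k[y]/(y^p)$, so $M_{-2} = yM_{-1}$. As $xy$ is nilpotent, $M_{-1} = M_{-2} = 0$.
\end{proof}

\section{Candidates for the simple modules}\label{4}

We shall construct a finite set $\cL$ of finite objects of $\cT$ and prove that they satisfy Schur's Lemma. There are two kinds of object, and the first kind is induced.

\begin{lem}\label{4.1}
Let $\ell$ be an irrational form on $V_i$, and let $C$ be the stabilizer of $k\ell$ in $N_i$. Let $M, M'$ be finite-dimensional $kC$-modules supported at $\ell$.
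\itm{1} Over $H$, the module $\Ind_C^G M$ is $Z$-free and relatively $V_i$-projective. It is projective on $V_{i'}$ for $i' \neq i$. Its projection to $\Ind_C^{N_i} M$ is stably invertible on $V_i$.
\itm{2} We have $\cT(\Ind_C^G M, \Ind_C^G M') = \sHom_C(M, M')$.
\itm{3} If $M$ is a stable direct summand of the restriction of an object $X$ of $\cT$, then $\Ind_C^G M$ is a direct summand of $X$.
\end{lem}

\begin{proof}
The module $M$ is projective on every subgroup of $C$ not containing $V_i$. So (1) follows from Mackey decomposition and Lemma \ref{2.2}(2). For (2), note also that $M$ and ${}^g M'$ have disjoint projective supports when $g \in N_i - C$. In (3), the composite $\Ind_C^G M \to X \to \Coind_C^G M$ corresponds, under (2), to the identity on $M$.
\end{proof}

We call the modules $\Ind_{C_\eta}^G J_\psi$, for all $i$ and $\psi$, the {\bf special objects}. The objects of the second kind come from the simple $kH$-modules, which are the simple $kE$-modules. When such a module $S$ is $1$-dimensional, the object $S^\flat$ below restricts to an endotrivial $kD$-module of the kind studied by Alperin \cite{Alp} and Carlson--Th\'evenaz \cite{CT}.

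Call a finite-dimensional $kH$-module {\bf negligible} when it has a filtration in which each factor is $Z$-free and relatively $V_i$-projective for some $i$.

\begin{lem}\label{4.2}
For each simple $kH$-module $S$, there are finite objects $S^\flat$ and $S^\sharp$ of $\cT$ with the following properties.
\itm{1} Over $H$, each is stably isomorphic to a module that has a negligible submodule with quotient $S$.
\itm{2} Over $N_i$, each is $V_i$-equivalent to $\bigoplus \epsilon[-2pj]$, summed over the constituents $\epsilon\lambda^{-j}$ of $S$ as a $kB_i$-module. Here $0 \leq j \leq p-2$ for $S^\flat$, and $1 \leq j \leq p-1$ for $S^\sharp$.
\itm{3} There are triangles
$$L'[1] \to S^\sharp \to S^\natural \to L'[2], \qquad L'' \to S^\natural \to S^\flat \to L''[1]$$
in which $L'$ and $L''$ are finite direct sums of special objects.

\noindent For the trivial module, we can take $k^\flat = k$.
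\end{lem}

\begin{proof}
For a linear character $\chi = \epsilon\lambda^{-j}$ of $B$, with $0 \leq j \leq p-2$, put $M_\chi = \chi \otimes k/b^j$. By Lemmas \ref{3.1} and \ref{2.4}, the fibre of $\chi \to \Ind_{C_b}^B M_\chi$ is stably the restriction of a $kN$-module $Y_\chi$ that is $V$-equivalent to $\epsilon[-2pj]$. When $j = 0$, we take $Y_\chi = \epsilon$.

For each $i$, decompose $S$ over $B_i$ as a direct sum of linear characters $\chi$. Let $X$ be the fibre of the resulting stable $H$-map
$$S \to \bigoplus_i \bigoplus_\chi \Ind_{C_b}^H M_\chi.$$
Then $X$ is as in (1). Distinct essential subgroups meet in $Z$, and $M_\chi$ is $Z$-free. So the projection from the right-hand side to $\bigoplus_\chi \Ind_{C_b}^{B_i} M_\chi$ is stably invertible on $V_i$. On taking fibres, we obtain a stable $B_i$-map $X \to \bigoplus_\chi Y_\chi$ that is invertible on $V_i$. Lemma \ref{2.4} supplies a stable extension $X_i^+$ of $X$ from $B_i$ to $N_i$, with a stable $N_i$-map $X_i^+ \to \bigoplus_\chi Y_\chi$ invertible on $V_i$. After adding free modules of countable rank to $X$ and the $X_i^+$, their restrictions to $B_i$ become isomorphic. Together they then define a $kG$-module $S^\flat$.

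For each constituent $\chi$ with $j = 0$, we have a stable $C_\eta$-map $S^\flat \to Y_\chi = \epsilon \to \epsilon \otimes k/\eta$. Let $S^\sharp$ be the fibre of the adjoint map
$$S^\flat \to \bigoplus_i \bigoplus_{\chi \,:\, j = 0} \Ind_{C_\eta}^G (\epsilon \otimes k/\eta).$$
By Lemma \ref{4.1}(1), $S^\sharp$ satisfies (1). By the same lemma, $S^\sharp$ has a stable $N_i$-map, invertible on $V_i$, to the sum of the $Y_\chi$ with $j > 0$ and the fibres of the maps $\epsilon \to \Ind_{C_\eta}^{N_i}(\epsilon \otimes k/\eta)$. By Lemma \ref{3.1}, those fibres are $V_i$-equivalent to $\epsilon[-2p(p-1)]$. So $S^\sharp$ satisfies (2). Lemma \ref{3.3}(3) and the octahedral axiom give (3).
\end{proof}

Let $\cL$ consist of the modules $S^\flat$ and the special objects. Put $\oo{H} = H/Z$ and $\oo{V}_i = V_i/Z$. By (1), the restrictions of $S^\flat$ and $S^\sharp$ to $Z$ are sums of trivial and free modules, and $S^\flat(Z) \cong S \cong S^\sharp(Z)$ as $k\oo{H}$-modules. For a $kG$-module $M$ and $n \geq 0$, inflation and restriction give a map
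$$\theta^n : \hH^n(\oo{H}, M_1^Z) \to \hH^n(H, M) \to \Psi^n(M).$$

\begin{pro}\label{4.3}
Let $S$ and $S_1$ be simple $kH$-modules and let $L \in \cL$.
\itm{1} For $M = \Hom_k(S^\flat, S_1^\flat)$, the map $\theta^0$ is injective.
\itm{2} For $M = \Hom_k(S^\sharp, L)$, the map $\theta^1$ is surjective and $\theta^2$ is injective.
\end{pro}

\begin{proof}
First consider (2) with $L$ special. Then $M$ is $Z$-free, so inflation is bijective. By Lemma \ref{2.3}, $\theta^n$ is surjective with kernel $\cT(S^\sharp, L[n]) = \sHom_{C_\eta}(S^\sharp[-n], J_\psi)$. For $n = 2$, this vanishes by Lemma \ref{3.3}(2), because $-(pj+1) \equiv j-1$ modulo $p+1$.

In the other cases, $M$ is $V_i$-equivalent over $N_i$ to a sum of modules $\epsilon[2pm]$. We have $|m| \leq p-2$ in (1) and $3-p \leq m \leq p-1$ in (2). By Lemma \ref{3.2}, it suffices to show that the restriction map
$$\hH^n(\oo{H}, W) \to \bigoplus_i \hH^n(\oo{V}_i, W)^{B_i}$$
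is bijective for $W = M_1^Z$. By Mackey decomposition, it is bijective for modules induced from any $\oo{V}_i$. So we need only show that $W$ is projective relative to the set of subgroups $\oo{V}_i$.

By Lemma \ref{4.2}(1), $M$ is stably filtered over $H$ by negligible modules and one module on which $Z$ acts trivially. The filtration splits over $Z$. So $W$ is stably filtered by modules each of which is projective relative to some $\oo{V}_i$. By Lemma \ref{3.2}(1), there are $\oo{V}_i$-endomorphisms $h_i$ of $W$ whose traces to $B_i$ are stably the identity on $\oo{V}_i$. Let $h$ be the sum of their traces to $\oo{H}$. By Mackey decomposition, $h$ is stably the identity on each $\oo{V}_i$. The cone of $h$ is thus built by triangles from relatively $\oo{V}_i$-projective modules, yet it receives no non-zero stable map from them. So the cone is zero and $h$ is stably invertible. Higman's Criterion completes the proof.
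\end{proof}

\begin{thm}\label{4.4}
For $L, L_1 \in \cL$, the space $\cT(L, L_1)$ is $k$ if $L = L_1$ and zero otherwise. If $L$ and $L_1$ are both special, then $\cT(L, L_1[1]) = 0$.
\end{thm}

\begin{proof}
If either object is special, use adjunction and Lemmas \ref{3.3} and \ref{4.1}, noting that $-pj \equiv j$ modulo $p+1$. Now let $M = \Hom_k(S^\flat, S_1^\flat)$. The kernel of $\hH^0(H, M) \to M(Z)^H = \Hom_H(S, S_1)$ is the image of $\hH^0(\oo{H}, M_1^Z)$. By Lemma \ref{2.3} and Proposition \ref{4.3}(1), it meets $\hH^0(G, M)$ trivially. So $\cT(S^\flat, S_1^\flat)$ embeds in $\Hom_H(S, S_1)$, with identity going to identity when $S = S_1$.
\end{proof}

\section{Generation}\label{5}

Let $\cC$ be the closure of $\cL$ under extensions in $\cT$. We shall cover $\cC$ by an abelian category and show that the latter is the module category of a self-injective algebra. The first step adapts the description of filtered modules by twisted complexes, for which see Keller \cite[Section 7]{Kel}.

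\begin{pro}\label{5.1}
There is a $k$-linear abelian category $\cA$, with finite-dimensional morphism spaces and objects of finite length, and there is an exact functor from $\cA$ to $kG$-modules which identifies the simple objects of $\cA$ with the members of $\cL$, such that, for all $X, Y \in \cA$:
\itm{1} The map $\Hom_\cA(X, Y) \to \cT(X, Y)$ is surjective.
\itm{2} The map $\Ext_\cA^1(X, Y) \to \cT(X, Y[1])$ is bijective.
\end{pro}

\begin{proof}
For $kG$-modules $X, Y$, let $C^n(X, Y)$ be the space of functions $G^n \to \Hom_k(X, Y)$, with the Hochschild differential. This complex computes $\Ext_{kG}^*(X, Y)$. For $L, L_1 \in \cL$, choose a complement $U(L, L_1)$ in $C^1(L, L_1)$ to the space of those cocycles whose class vanishes in $\cT(L, L_1[1])$.

An object of $\cA$ is a space $X = \bigoplus_L L \otimes X_L$, with each $X_L$ finite-dimensional, together with a $kG$-module structure $g \mapsto g \otimes 1 + \mu(g)$, where
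$$\mu \in \bigoplus_{L, L_1} U(L, L_1) \otimes \Hom_k(X_L, X_{L_1}).$$
Expanding $\mu = \sum_u u \otimes m_u$ in bases of the spaces $U(L, L_1)$, we require the operators $m_u$ on $\bigoplus_L X_L$ to generate a nilpotent algebra. A morphism is a $kG$-map of the form $\bigoplus_L 1 \otimes f_L$ or, equivalently, a family $(f_L)$ commuting with all the $m_u$. Kernels and cokernels can be taken on the spaces $X_L$. So $\cA$ is abelian, with the asserted finiteness properties and simple objects.

For $X, Y \in \cA$, define a subcomplex $C_\cA^*(X, Y)$ of $C^*(X, Y)$ by
$$C_\cA^0 = \bigoplus_L 1 \otimes \Hom_k(X_L, Y_L), \qquad C_\cA^1 = \bigoplus_{L, L_1} U(L, L_1) \otimes \Hom_k(X_L, Y_{L_1})$$
and $C_\cA^n = C^n$ for $n \geq 2$. It is exact in each variable. Its cohomology in degrees $0$ and $1$ is $\Hom_\cA(X, Y)$ and $\Ext_\cA^1(X, Y)$. When $X$ and $Y$ are simple, the map $H^n C_\cA^*(X, Y) \to \cT(X, Y[n])$ is bijective for all $n \geq 0$. That holds for $n = 0$ by Theorem \ref{4.4}, for $n = 1$ by the choice of $U$, and for $n \geq 2$ because $C_\cA^1$ and $C^1$ have the same image in $C^2$. By the Five Lemma and induction on length, the map is surjective for $n = 0$ and bijective for $n \geq 1$, for all $X$ and $Y$.
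\end{proof}

By (2), $\cC$ is the essential image of $\cA$ in $\cT$. By (1) and idempotent lifting, $\cC$ is closed under direct summands.

Call an object of $\cA$ {\bf split} when it has a composition series that splits over $kZ$. Its restriction to $Z$ is then a sum of trivial and free modules. An extension of split objects which splits over $kZ$ is split. The quotient of a split object by a sum of special objects is also split. Indeed, special objects are $Z$-free, so the terms of the composition series are stably unchanged over $Z$, and a stably split monomorphism is split.

\begin{lem}\label{5.2}
Every finite-dimensional $k\oo{H}$-module $W$ is isomorphic to $Y(Z)$ for some split object $Y$ of $\cA$.
\end{lem}

\begin{proof}
By induction, we may assume that there is an exact sequence $0 \to X(Z) \to W \to S \to 0$ with $X$ split and $S$ simple. Put $M = \Hom_k(S^\sharp, X)$, so that $M(Z) = \Hom_k(S, X(Z))$. The sequence has a class $\zeta \in H^1(\oo{H}, M(Z))$.

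The functor $(-)_1^Z$ is exact on sequences that split over $Z$. So, by Proposition \ref{4.3}(2) and the Five Lemma, $\theta^1$ is surjective and $\theta^2$ is injective for $M$. The image of $\zeta$ in $H^2(\oo{H}, M_1^Z)$ vanishes in $H^2(\oo{H}, M^Z)$, hence is killed by $\theta^2$, hence is zero. Thus $\zeta$ lifts to $H^1(\oo{H}, M^Z)$. As $\theta^1$ is surjective, we can choose the lift to vanish in $\Psi^1(M)$. By Lemma \ref{2.3}, its inflation to $H$ is the restriction of a morphism $\xi : S^\sharp \to X[1]$ in $\cT$. The triangle
$$X \to Y' \to S^\sharp \stackrel{\xi}{\to} X[1]$$
splits over $Z$, and $Y'(Z) \cong W$.

It remains to move $Y'$ into $\cA$. In the notation of Lemma \ref{4.2}(3), $S^\natural$ is represented by a split object. The composite $L'[1] \to S^\sharp \to X[1]$ is the shift of a morphism $L' \to X$ in $\cA$. Its cokernel $X_1$ is split, and $S^\sharp \to X_1[1]$ factors through $S^\natural$. So we obtain an exact sequence $0 \to X_1 \to Y \to S^\natural \to 0$ in $\cA$, and a morphism to the associated triangle from the displayed one. The maps $X \to X_1$ and $S^\sharp \to S^\natural$ are stably invertible on $Z$. Hence $Y$ is split and $Y(Z) \cong W$.
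\end{proof}

\begin{cor}\label{5.3}
The permutation module $I = k[G/Z]$ belongs to $\cC$.
\end{cor}

\begin{proof}
Since $N_G(Z) = H$, we have $I(Z) = k\oo{H}$. Take a split object $Y$ with $Y(Z) \cong k\oo{H}$. A lift to $Y^Z$ of a generator defines a map $I \to Y$ that is bijective on Brauer quotients at $Z$, hence stably invertible on $Z$. Its cone $Y'$ is $Z$-free. As $I \cong \Coind_Z^G k$, we have $\cT(Y', I[1]) = 0$. So $I$ is a direct summand of $Y$ in $\cT$.
\end{proof}

\begin{thm}\label{5.4}
Let $X$ be a finite object of $\cT$ such that $\cT(L, X) = 0$ for all $L \in \cL$. Then $X = 0$.
\end{thm}

\begin{proof}
By the corollary, $\hH^0(Z, X) = \cT(I, X) = 0$, so $X$ is $Z$-free. All subgroups of order $p$ in $V_i$ are conjugate to $Z$. So the projective support of $X$ over $V_i$ consists of the zeros of finitely many irrational forms.

Suppose that $\ell$ is one of them. If $k\ell$ is conjugate to $k\eta$, we may take $\ell = \eta$. Let $C$ be the stabilizer of $k\ell$ in $N_i$. By Carlson's Connectedness Theorem, the restriction of $X$ to $C$ has a finite-dimensional non-projective summand $M$ supported at $\ell$. By Lemma \ref{4.1}(3), $\sHom_C(L, M) = \cT(L, \Coind_C^G M) = 0$ for all $L \in \cL$. Every linear character of $B_i$ occurs in some simple $kH$-module, because $B_i/(B_i \cap D)$ embeds in $E$. So, by Lemma \ref{4.2}(2) and $(*)$, each test module in Lemma \ref{3.4} is a stable summand of the restriction of some $L$. That lemma makes $M$ projective, a contradiction.

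Thus $X$ is projective on every $V_i$. Lemmas \ref{2.3} and \ref{4.2}(1) now give
$$0 = \cT(S^\flat, X) = \sHom_H(S^\flat, X) = \sHom_H(S, X)$$
for every simple $kH$-module $S$. So $X$ is projective on $H$.
\end{proof}

\begin{thm}\label{5.5}
The category $\cA$ is equivalent to the category of finite-dimensional modules for a finite-dimensional self-injective algebra $R$. The functor $\cA \to \cT$ induces a fully faithful triangle functor on the stable category of $R$. In particular, $\cC$ is closed under shifts.
\end{thm}

\begin{proof}
The object $I[-1]$ is induced from the augmentation ideal of $kZ$, so it is filtered by copies of $I$ and lies in $\cC$. The triangle $I[-1] \to 0 \to I \to I$ therefore comes from an exact sequence in $\cA$. Its middle term $P_0$ is zero in $\cT$, so $P_0$ is projective in $\cA$ by Proposition \ref{5.1}(2). Since $\cT(I, S^\flat) = S \neq 0$, every $S^\flat$ is a quotient of $P_0$.

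Let $L$ be special, and let $Y \in \cA$ have simple top $L$. The multiplicity of a simple object $L_1$ in the top of the radical of $Y$ is at most $\dim \Ext_\cA^1(L, L_1)$. This is finite, and it is zero when $L_1$ is special. So the radical is a quotient of a fixed power of $P_0$, and the length of $Y$ is bounded. Such an object $Y$ of maximal length has no non-split extension by a simple object, so it is projective.

Thus $\cA$ has a projective generator $P$, and we put $R = \End_\cA(P)^{\mathrm{op}}$. For $L \in \cL$ we have $\cT(P, L[1]) = 0$, so $\cT(L, P[-2]) = 0$ by Lemma \ref{2.3}. By Theorem \ref{5.4}, $P$ is zero in $\cT$. Hence $P$ is injective in $\cA$, and we obtain a triangle functor on the stable category. It is fully faithful by Proposition \ref{5.1}(2).
\end{proof}

\section{Construction of the algebra}\label{6}

In this section we prove Theorem \ref{1.2} for $\cO = k$. The projective generator $P$ is a $(kG, R)$-bimodule, and the functor from $R$-modules to $kG$-modules is $P \otimes_R -$. That functor is exact, so $P$ is flat, hence projective, over $R$. Also, $P$ is projective over $kD$. Over the self-injective algebra $kD \otimes R^{\mathrm{op}}$, write
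$$P = X \oplus P',$$
where $P'$ is projective and $X$ has no non-zero projective summand. Define the interior $D$-algebra
$$A = \End_R(X).$$

\begin{lem}\label{6.1}
The algebra $A$ is finite-dimensional and Morita equivalent to $R$ via $X$. As $kD$-modules, the simple $A$-modules are the projective-free parts of the members of $\cL$.
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of the elements of $D$. The socle of $kD \otimes R^{\mathrm{op}}$ annihilates $X$, so $\sigma X \, \mathrm{soc}(R) = 0$. As $X$ is projective over the self-injective algebra $R$, it follows that $\sigma X \subseteq X J(R)$. Hence, for a simple $R$-module $Y$, the $kD$-module $X \otimes_R Y$ has no free summand. Meanwhile, $P' \otimes_R Y$ is free. So $X \otimes_R Y$ is the projective-free part of a member of $\cL$, and it is finite-dimensional and non-zero. Therefore $X$ is a finitely generated projective generator for $R$.
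\end{proof}

Put $\Lambda = \End_R(P)$, and let $f \in \Lambda^D$ be the projection onto $X$. Then $A = f \Lambda f$, and $1 - f \in \Lambda_1^D$ because $P'$ is projective. Define a $D {\times} D$-map
$$\rho : kG \to A, \qquad \rho(g) = fgf.$$

\begin{pro}\label{6.2}
The map $\rho$ is a stable isomorphism of $k[D {\times} D]$-modules. For $1 < Q \leq D$, it induces an isomorphism of $N_D(Q)$-algebras $kC_G(Q) \to A(Q)$.
\end{pro}

\begin{proof}
Put $X^\vee = \Hom_R(X, R)$, so that $\Lambda f = P \otimes_R X^\vee$. As $R$ is self-injective, $X^\vee$ is a summand of a sum of copies of $\Hom_k(X, k)$ as a right $kD$-module. So $X^\vee$ and $\Lambda f$ are free on the right over $kD$. Put $W = X^\vee \otimes_{kD} k$. The map $g \mapsto gf$ induces a $kG$-map
$$\gamma : k[G/D] \to \Lambda f \otimes_{kD} k = P \otimes_R W.$$
For a finite-dimensional $R$-module $Y$, the composite
$$(X \otimes_R Y)^D = \Hom_R(W, Y) \to \cT(P \otimes_R W, P \otimes_R Y) \stackrel{\gamma^*}{\to} \hH^0(D, X \otimes_R Y)$$
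is the canonical surjection. The first arrow is surjective. It kills traces, because these correspond to maps that factor through the projective $R$-module $X^\vee$. So $\gamma^*$ is bijective. Since $\cC$ is closed under shifts, the cone of $\gamma$ has no non-zero map to $\cC$. By Lemma \ref{2.3} and Theorem \ref{5.4}, $\gamma$ is invertible in $\cT$.

It follows that $kG \to \Lambda f$ is bijective on $H_n(D {\times} D, -)$ for $n \geq 1$. As $D {\times} D$ is a $p$-group, the map is a stable isomorphism. The complement $P' \otimes_R X^\vee$ to $A$ in $\Lambda f$ is projective, so $\rho$ is a stable isomorphism too. Hence $\rho$ is bijective on Brauer quotients at non-trivial subgroups. For $g, g' \in C_G(Q)$, we have $\rho(gg') - \rho(g)\rho(g') = fg(1-f)g'f \in A_1^Q$.
\end{proof}

\begin{pro}\label{6.3}
The algebra $A$ satisfies {\rm (A1)} and {\rm (A4)}.
\end{pro}

\begin{proof}
By the previous proposition, $A$ has a stable basis $\Omega$ isomorphic to the union of some free $D {\times} D$-orbits with the finitely many double cosets $DgD$ such that $D \cap {}^g D \neq 1$. So $\Omega$ is free on each side. For $\phi$ with domain $Q \neq 1$, the number of fixed points of $\Delta(\phi)$ is $|C_G(Q)|$ if $\phi$ is in $\cF$ and zero otherwise. Also, $|\Omega|/|D| \equiv |N_G(D) : D| = |E|$ modulo $p$. So $\Omega$ is $\cF$-characteristic.

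Let $\phi$ be an $\cF$-isomorphism with domain $Q$. An element of $G$ inducing $\phi$ gives an isomorphism $P \to {}_\phi P$ of $(kQ, R)$-bimodules. So $X$ and ${}_\phi X$ are stably isomorphic. They have the same restriction to $R$, and a finite-dimensional projective $kQ \otimes R^{\mathrm{op}}$-module is determined by its restriction to $R$. By the Krull--Schmidt Theorem, $X \cong {}_\phi X$. In other words, $\Delta(\phi)$ fixes a unit of $A$. Barker and Gelvin \cite[Theorem 2.4]{BG} show that, if the stabilizer of each element of a stable basis fixes a unit, then there is a stable basis of units. Any two stable bases are isomorphic bisets, so (A1) holds.

Let $e$ be a primitive idempotent of $A^D$ with defect group $Q$. Then $Q \neq 1$, for otherwise $eX$ would be a projective summand of $X$. Suppose that $Q < D$. The image of $e$ in $A(Q) = kC_G(Q)$ is a non-zero idempotent and a relative trace from $Q$ to $N_D(Q)$. By Lemma \ref{2.2}, either $C_G(Q) = Q$ or $N_D(Q) \leq O_p(N_G(Q))$. In both cases, $N_D(Q)$ acts trivially on the semisimple quotient of $kC_G(Q)$, so those traces lie in the radical. This is a contradiction, and so $Q = D$. Since $A(D) = kZ$ is local, $1$ is primitive in $A^D$.
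\end{proof}

We now use the Morita equivalence to replace $R$ with $A$, and $P$ with $\Lambda f$. For a finite-dimensional $A$-bimodule $M$, put
$$\widetilde{M} = \Hom_A(P, P \otimes_A M).$$
This is a $\Lambda$-bimodule, exact as a functor of $M$, with $f \widetilde{M} f = M$. Let $G$ act by conjugation. Since $1 - f \in \Lambda_1^D$, we have $\hH^*(Q, \widetilde{M}) = \hH^*(Q, M)$ for $Q \leq D$.

An $A$-central element $m \in M$ defines a $G$-fixed element $w \mapsto w \otimes m$ of $\widetilde{M}$. As Hochschild cohomology is a universal $\delta$-functor, this extends to a morphism of $\delta$-functors
$$\kappa^n : H\!H^n(A, M) \to \hH^n(G, \widetilde{M}), \qquad n \geq 0.$$
For $M = \Hom_k(Y, Y')$ we have $\widetilde{M} = \Hom_k(P \otimes_A Y, P \otimes_A Y')$, and $\kappa^0, \kappa^1$ are the maps in Proposition \ref{5.1}. Every simple bimodule has that form. So, by the Five Lemma, {\it $\kappa^0$ is surjective and $\kappa^1$ is injective for every $M$.}

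\begin{pro}\label{6.4}
The algebra $A$ satisfies {\rm (A2)} and {\rm (A3)}.
\end{pro}

\begin{proof}
Let $K$ be the kernel of $A \otimes_{kD} A \to A$. The obstruction to splitting is the connecting image $\partial(1) \in H\!H^1(A, K)$. Since $1$ lifts to the $D$-fixed element $1 \otimes 1$, the class $\kappa^1 \partial(1)$ restricts to zero on $D$. Restriction from $G$ to $D$ is injective by Lemma \ref{2.3}, and $\kappa^1$ is injective. That proves (A3).

Now take $M = A^* = \Hom_k(A, k)$. For $Q \leq D$, an element $g \in N_G(Q)$ acts on $\hH^0(Q, \widetilde{M}) = \hH^0(Q, A^*)$ by $m \mapsto \rho(g) \, m \, \rho(g^{-1})$. For $y \in kG$,
$$\rho(g^{-1}yg) - \rho(g^{-1})\rho(y)\rho(g) = fg^{-1}(1-f)ygf + fg^{-1}fy(1-f)gf.$$
As $1 - f \in \Lambda_1^Q$, the right-hand side, viewed as a function of $y$, is a trace from the trivial group to $Q$. So the isomorphism $\rho^* : \hH^0(Q, A^*) \to \hH^0(Q, (kG)^*)$ is $N_G(Q)$-equivariant.

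Let $\tau_G \in (kG)^*$ be the coefficient of the identity element. It is $G$-invariant. So the corresponding class in $\hH^0(D, A^*)$ is $H$-invariant and its restriction to $V_i$ is $N_i$-invariant. By Lemma \ref{2.3} and the surjectivity of $\kappa^0$, that class is represented by a symmetric linear form $\tau$ on $A$. Since $\tau\rho - \tau_G$ is a trace from the trivial group to $D$, it vanishes on $C_G(Q)$ for $1 < Q \leq D$. Thus $\tau$ induces the standard symmetrizing form on $A(Q) = kC_G(Q)$.

Using a unit fixed by $\Delta(\phi)$, we deduce that $\tau$ pairs $A(\Delta(\phi))$ perfectly with $A(\Delta(\phi^{-1}))$ for every $\cF$-isomorphism $\phi$ with non-trivial domain. So the bimodule map $\widehat{\tau} : A \to A^*$ given by $\tau$ is bijective on Brauer quotients at all non-trivial subgroups of $D {\times} D$. Being a map of permutation modules, it is stably invertible over $D {\times} D$.

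By (A3), an $A$-bimodule that is projective over $k[D {\times} D]$ is projective. So $\widehat{\tau}$ is stably invertible over the self-injective algebra $A \otimes A^{\mathrm{op}}$. The bimodule $A$ is indecomposable by (A4), and it is not projective. Hence $\widehat{\tau}$ is split injective, and therefore bijective. That proves (A2).
\end{proof}

\section{Lifting, weights and examples}\label{7}

We complete the proofs of the results announced in the introduction.

\begin{proof}[Proof of Theorem \ref{1.2}]
It remains to lift the $k$-algebra $A$ to a complete discrete valuation ring $\cO$. The argument is modelled on Puig's rigidity theorem for source algebras; see Th\'evenaz \cite{The}. For any $A$-bimodule $M$, condition (A3) implies that the relative Hochschild complex, with terms
$$\Hom_{D \times D}(A \otimes_{kD} \dots \otimes_{kD} A, M),$$
is exact in positive degrees. Let $\Omega$ be a stable basis of units, and put $\widehat{A} = \cO\Omega$. Maps between permutation modules lift, so the multiplication lifts to a $D {\times} D$-map $\widehat{A} \otimes_{\cO D} \widehat{A} \to \widehat{A}$. If the lift is associative modulo $J(\cO)^n$, then its associator defines a relative $3$-cocycle with values in $A$. That cocycle is a coboundary, so the lift can be made associative modulo $J(\cO)^{n+1}$ without being changed modulo $J(\cO)^n$. In the limit, $\widehat{A}$ is an associative algebra. An idempotent lifting $1$ is an identity element, and the biset structure makes $\widehat{A}$ an interior $D$-algebra.

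Conditions (A1) and (A4) pass at once to $\widehat{A}$. The bimodules $\widehat{A}^*$ and $\widehat{A} \otimes_{\cO D} \widehat{A}$ are permutation $D {\times} D$-modules. Their relative Hochschild complexes are therefore $\cO$-free and reduce to the corresponding complexes over $k$. So central elements lift. A lift of $\tau$ gives (A2). A lift of a splitting element has invertible image in the centre of $\widehat{A}$, and that gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
We may take $\cO = k$. Part (3) is in Proposition \ref{6.2}. By Lemma \ref{6.1}, the object $k^\flat = k$ corresponds to a $1$-dimensional $A$-module. By Theorem \ref{5.5}, $\Ext_A^n(k, k) \cong \hH^n(G, k)$ for $n \geq 1$, compatibly with restriction to $D$. By Lemma \ref{2.3} and Alperin's Fusion Theorem, restriction identifies $\hH^n(G, k)$ with $H^n(\cF, k)$. That gives (2).

The number of simple $A$-modules is
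$$|\cL| = |\mathrm{Irr}(E)| + \sum_i |\Gamma_i : \SL(V_i)|.$$
The first term counts the weights at $D$. The projective simple $k\Gamma_i$-modules are the twists $\epsilon \otimes \St$, so the term indexed by $i$ counts the weights at $V_i$. By Lemma \ref{2.2}, the $V_i$ lie in distinct $\cF$-classes, and $\Out_\cF(Q)$ has a non-trivial normal $p$-subgroup for every centric $Q < D$ outside those classes. So $|\cL| = w(\cF)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.4}]
An essential subgroup is proper and non-cyclic, so (1) is immediate. For (2), Oliver \cite[Theorem 2.8]{Oli} lists the reduced fusion systems on $p$-groups having a unique abelian subgroup of index $p$, that subgroup being non-essential. For each odd $p$, the list contains infinitely many exotic systems whose essential subgroups all have order $p^2$. For $p = 3$, such systems were found by D\'{\i}az--Ruiz--Viruel \cite{DRV}. The groups in (3) are not exceptional in the sense of Grazian--Parker \cite{GP}. By their Theorem A, a reduced fusion system on such a group is exotic and all its essential subgroups are abelian pearls.
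\end{proof}

For the three Ruiz--Viruel systems, $E$ is $C_6 \wr C_2$, $D_{16} \times C_3$ or $SD_{32} \times C_3$. The indices $|\Gamma_i : \SL(V_i)|$ are $6$ and $2$ in the first case, $2$ and $2$ in the second, and $2$ in the third. So the algebras constructed for them have $35$, $25$ and $35$ simple modules, respectively. By Theorem \ref{1.1}, none of these three interior algebras is a source algebra of a block.

\end{document}
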